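\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\dl}{\operatorname{dlog}}

\begin{document}

\title[$\A=\U$ beyond local acyclicity]{$\A=\U$ for Locally Mutation-Finite Cluster Algebras, and a Conjecture of Mills}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for arbitrary coefficients, which cluster algebras covered by mutation-finite quivers are equal to their upper cluster algebras. We also show that, even for generic coefficients, a maximal green sequence does not imply $\A=\U$, and $\A=\U$ does not imply local acyclicity. This disproves a conjecture of Mills.
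\end{abstract}

\maketitle

\section{Introduction}

A \emph{cluster algebra} $\A$ is generated by its cluster variables. Its \emph{upper cluster algebra} $\U\supseteq\A$ consists of the functions which are Laurent polynomials in every cluster. The question of when the two agree goes back to~\cite{BFZ05}.

\subsection{Locally mutation-finite cluster algebras}

Equality is known for several families from Lie theory (for example~\cite{GY23,IOS23}). The basic general criterion is due to Muller.

\begin{theorem}[\cite{Mul14}]\label{thm: Muller}
If $\A$ is locally acyclic, that is, covered by cluster localizations whose quivers have no arrows, then $\A=\U$.
\end{theorem}

We replace quivers without arrows by arbitrary mutation-finite quivers, and obtain a condition which is both necessary and sufficient. Call a connected quiver \emph{obstructed} if it is mutation-equivalent to $X_7$ or to the quiver of a closed punctured surface of positive genus.

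\begin{theorem}\label{thm: main}
Let $\A$ be a cluster algebra over $\Z\PP$, for any semifield $\PP$. Suppose $\A$ has a cover by cluster localizations with mutation-finite quivers. Then $\A=\U$ if and only if none of these quivers has an obstructed component.
\end{theorem}

The algebra $\A$ itself need not be mutation-finite or skew-symmetric.

Much was known for a single mutation-finite quiver. Equality holds outside of closed surfaces and $X_7$ \cite{Mul13,CLS15}. It fails for $X_7$ \cite{Mil18}, for once-punctured closed surfaces \cite{Lad13}, and for all closed surfaces of positive genus with trivial coefficients \cite{MW}. For punctured spheres with trivial coefficients, equality was conjectured by Moon and Wong \cite{MW}; over $\C$, it follows from their observation that loops lie in $\A$ together with Li's description of $\U$ \cite{Li25}. The main new ingredient in Theorem~\ref{thm: main} is a proof for spheres which works for all coefficients and over $\Z\PP$.

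\subsection{Green-to-red sequences}

One would like to go further, and replace covers by a condition on the quiver alone. The expected condition has been the existence of a maximal green sequence or, more generally, a green-to-red sequence (see \cite{CLS15,BM20}). Closed surfaces show that special coefficients must be excluded, and the precise expectation is as follows.

\begin{conjecture}[{Mills \cite[Conjecture~2]{Mil18}}]\label{conj}
For a quiver with principal coefficients, the following are equivalent.
\begin{enumerate}
\item[(a)] The quiver has a green-to-red sequence.
\item[(b)] $\A=\U$ over some non-empty open subset of $\operatorname{Spec}\Z[y_1^{\pm1},\dots,y_n^{\pm1}]$.
\item[(c)] $\A$ is locally acyclic over some such open subset.
\end{enumerate}
\end{conjecture}

We show that (a) does not imply (b), and that (a) and (b) together do not imply (c). By a \emph{ground ring} we mean any domain containing $\Z\PP$.

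\begin{theorem}\label{thm: counter}
There are quivers $Q_8$ and $Q_{10}$, on $8$ and $10$ vertices, which have maximal green sequences and non-singular exchange matrices, and such that for every choice of coefficients and ground ring:
\begin{enumerate}
\item $\A(Q_8)\neq\U(Q_8)$;
\item $\A(Q_{10})=\U(Q_{10})$, but $\A(Q_{10})$ is not locally acyclic.
\end{enumerate}
\end{theorem}

The equality for $Q_{10}$ comes from a cover as in Theorem~\ref{thm: main}. Hence that theorem is strictly stronger than Theorem~\ref{thm: Muller}, even for generic coefficients. We do not decide whether (b) or (c) implies (a).

\section{Cluster algebra recollections}

\subsection{Seeds and coefficients}

Seeds $(\mathbf x,\mathbf y,\B)$ have normalized coefficients in $\PP$, with the conventions of \cite{FZ07,Mul14}. For a quiver, $\B_{jk}$ is the signed number of arrows $j\to k$. Over a ground ring $R$, the algebra $\A$ is generated by $R$ and the cluster variables, and $\U$ is the intersection of the Laurent rings over $R$ of all clusters. Both lie in $\F=\operatorname{Frac}(R)(x_1,\dots,x_n)$.

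Write $f\sim g$ if $f/g\in R^\times$, and put $\hat y_k:=y_k\prod_j x_j^{\B_{jk}}$. Mutation at $k$ satisfies
\begin{equation}\label{eq: mutation}
\begin{gathered}
x_kx_k'\sim(1+\hat y_k)\prod_j x_j^{[-\B_{jk}]_+},\\
\hat y_k'=\hat y_k^{-1},\qquad
\hat y_j'=\hat y_j\hat y_k^{[\B_{kj}]_+}(1+\hat y_k)^{-\B_{kj}}\quad(j\neq k);
\end{gathered}
\end{equation}
see \cite[Proposition~3.9]{FZ07}. We use three standard facts.

\begin{itemize}
\item \emph{Specialization} \cite[Theorem~3.7]{FZ07}. Substituting $\mathbf y$ for the principal coefficients sends cluster variables to cluster variables, up to factors in $\PP$. Hence it maps the principal coefficient versions of $\A$ and $\U$ into $\A$ and $\U$.
\item \emph{Rescaling}. Suppose units $c_j$ satisfy $\prod_jc_j^{\B_{jk}}=y_k$ for all $k$. By \eqref{eq: mutation}, the cluster variables agree up to units with those of the coefficient-free seed $(c_1x_1,\dots,c_nx_n)$. If $\det\B\neq0$, such $c_j$ exist in $\PP\otimes\mathbb Q$, and in any algebraically closed field containing $R$.
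\item \emph{Upper bounds} \cite[Corollary~1.9]{BFZ05}. For geometric coefficients of full rank and $R=\Z\PP$, the algebra $\U$ equals the \emph{upper bound}: the intersection of the Laurent rings of one cluster and its $n$ neighbors.
\end{itemize}

\subsection{Freezing and covers}

\emph{Freezing} part of a cluster deletes the corresponding rows and columns of $\B$, adjoins the frozen variables and their inverses to $R$, and preserves the remaining $\hat y_k$. If $d$ is the product of the frozen variables, the resulting algebras satisfy
\begin{equation}\label{eq: freeze}
\A^\dagger\subseteq\A[d^{-1}]\subseteq\U[d^{-1}]\subseteq\U^\dagger.
\end{equation}
The freezing is a \emph{cluster localization} if $\A^\dagger=\A[d^{-1}]$, which is automatic when $\A^\dagger=\U^\dagger$. A family of cluster localizations is a \emph{cover} if the elements $d$ generate the unit ideal of $\A$. If every member of a cover has $\A^\dagger=\U^\dagger$, then $\A=\U$. These facts and Theorem~\ref{thm: Muller} are proved in \cite{Mul14} over $\Z\PP$, and the proofs apply verbatim over any ground ring.

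Call a quiver \emph{good} if $\A=\U$ for all coefficients and all ground rings.

\begin{lemma}\label{lemma: good}
\leavevmode
\begin{enumerate}
\item A disjoint union of good quivers is good.
\item If $\det\B\neq0$, and $\A=\U$ over $\Z$ with trivial coefficients, then the quiver is good.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ring $R_2:=\A(Q_2)=\U(Q_2)$ is a ground ring for $Q_1$. The algebras $\A$ and $\U$ of $Q_1\sqcup Q_2$ over $R$ are those of $Q_1$ over $R_2$.

(2) The upper bound $W_R$ consists of the elements of $R[\mathbf x^{\pm1}]$ in which the coefficient of $x_k^{-j}$ is divisible by $(1+\hat y_k)^j$, for all $k$ and all $j>0$. The subrings $\A_R\subseteq W_R$ of $R[\mathbf x^{\pm1}]$ make sense for any $\Z\PP$-algebra, and commute with flat extension of $R$. The ring $R':=R\otimes_{\Z\PP}\Z[\PP\otimes\mathbb Q]$ is free over $R$ and flat over $\Z$. By rescaling,
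\[
(W_R/\A_R)\otimes_RR'\simeq(W_\Z/\A_\Z)\otimes_\Z R'=0,
\]
where $W_\Z$ and $\A_\Z$ are coefficient-free. Hence $\A_R=W_R\supseteq\U_R$.
\end{proof}

Double arrows provide elements of $\U$. On a surface, these are the familiar functions attached to loops.

\begin{lemma}\label{lemma: loop}
Suppose $\B_{12}=-\B_{21}=2$, and let
\[
\ell:=\frac{x_2}{x_1}(1+\hat y_1+\hat y_1\hat y_2).
\]
If $d$ is a monomial in $x_3,\dots,x_n$ and $d\ell$ has no negative powers of these variables, then $d\ell\in\U$.
\end{lemma}

\begin{proof}
By specialization, we may assume principal coefficients, and so it suffices to check the neighboring clusters. Mutations at $k\geq3$ are covered by the hypothesis. Up to Laurent monomials not involving $x_1$, the summands $\frac{x_2}{x_1}(1+\hat y_1)$ and $\frac{x_2}{x_1}\hat y_1\hat y_2$ are $x_1'$ and $x_1$. Up to Laurent monomials not involving $x_2$, the summands $\frac{x_2}{x_1}$ and $\frac{x_2}{x_1}\hat y_1(1+\hat y_2)$ are $x_2$ and $x_2'$.
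\end{proof}

\section{Punctured spheres}

This section shows that the quiver \cite{FST08} of a sphere with $m\geq4$ punctures is good. We use the framed local systems of \cite{FG06}, with monodromies factored as in \cite{CS06}. Extending functions across codimension two is a standard approach to $\U$; see \cite{MM15,IOS23,Li25}.

\subsection{A scheme of local systems}

The \emph{bracket} $\br{u,u'}$ of two vectors in the plane is their determinant. Given vectors $v,w$ and scalars $\lambda,\mu$ with $\br{w,v}=\lambda-\mu$, the Pl\"ucker identity gives two expressions for one linear map:
\begin{equation}\label{eq: g}
g:=\mu+v\br{w,-}=\lambda+w\br{v,-}.
\end{equation}
It satisfies $gv=\lambda v$, $gw=\mu w$ and $\det g=\lambda\mu$.

For now, let $m\geq2$, and let $R$ be any commutative ring with units $\lambda_i,\mu_i$ such that $\prod_{i=1}^m\lambda_i\mu_i=1$. Let $C$ be the $R$-scheme of tuples $(v_1,w_1,\dots,v_m,w_m)$ which span the plane, modulo $SL_2$. This is the cone over $\operatorname{Gr}(2,2m)$ with its vertex removed, and it is smooth of relative dimension $4m-3$. With $g_i:=\mu_i+v_i\br{w_i,-}$, define $X=X_m\subseteq C$ by the equations
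\begin{equation}\label{eq: X}
\br{w_i,v_i}=\lambda_i-\mu_i\quad(1\leq i\leq m),\qquad g_1g_2\cdots g_m=1.
\end{equation}
\emph{Switching} at $i$ exchanges the roles of $(v_i,\lambda_i)$ and $(w_i,\mu_i)$. By \eqref{eq: g}, this changes neither $X$ nor $g_i$.

Place punctures $1,\dots,m$ on the equator of a sphere, and let $e_i$ be the equatorial arc from $i$ to $i+1$ (mod $m$). A point of $X$ defines a rank two local system, by gluing the trivial system on the northern hemisphere to the trivial system on the southern hemisphere along $e_i$ via $h_i:=g_1\cdots g_i$. Near the puncture $i$, the vector $v_i$ gives a flat section, well defined up to powers of $\lambda_i$. In the south, this section is $h_iv_i$.

A \emph{tree} will mean a spanning tree $\tau$ on the punctures, made of non-crossing arcs in the closed northern hemisphere. A \emph{chart} of $X$ is obtained by switching at some punctures, choosing a tree $\tau$, and inverting $\br{v_i,v_j}$ for each edge $ij$ of $\tau$. Let $X^\circ$ be the union of the charts.

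Cutting along $\tau$ gives a polygon with $N:=2m-2$ corners. Trivializing the local system on this polygon places vectors $z_1,\dots,z_N$ at the corners; each is a fixed word in the $g_j^{\pm1}$ applied to some $v_i$. The bracket along a side equals the corresponding $\br{v_i,v_j}$, up to a unit of $R$. Put
\[
f_k:=\br{z_1,z_k},\qquad f_k':=\br{z_{k-1},z_{k+1}}.
\]
As in \cite{BFZ05}, a monomial in the $f_k,f_k'$ with $3\leq k\leq N-1$ is \emph{standard} if it contains no product $f_kf_k'$.

\begin{lemma}\label{lemma: chart}
The coordinate ring of a chart is spanned by the standard monomials over $R[\br{v_i,v_j}^{\pm1}:ij\in\tau]$. If $R$ is a field, the chart has dimension at most $\max(3m-6,1)$.
\end{lemma}

\begin{proof}
Let $S$ be the subring generated by $R$, these $\br{v_i,v_j}^{\pm1}$, and the $f_k,f_k'$. Use $SL_2$ to arrange $z_1=(1,0)$ and $z_2=(0,f_2)$. Since $f_2'=f_3$, the identity
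\[
\br{z_{k-1},z_k}z_{k+1}=f_k'z_k-\br{z_k,z_{k+1}}z_{k-1}
\]
shows that every $z_k$ has entries in $S$.

Each edge of $\tau$ pairs two sides of the polygon. The corresponding monodromy sends the two vectors on one side to the two vectors on the other, multiplied by fixed monomials in the $\lambda_i^{\pm1}$. Hence it lies in $GL_2(S)$. The side pairings generate the fundamental group, and so all $g_i$ and $v_i$ have entries in $S$. So does $w_i$, because
\[
\br{w_i,u}=\br{(g_i-\mu_i)u,v_j}/\br{v_i,v_j}\qquad\text{for }ij\in\tau.
\]
Thus $S$ is the whole coordinate ring.

The relations
\begin{equation}\label{eq: Plucker}
f_kf_k'=\br{z_k,z_{k+1}}f_{k-1}+\br{z_{k-1},z_k}f_{k+1}
\end{equation}
lower the degree in the $f_k,f_k'$, so the standard monomials span. Now let $R$ be a field and $m\geq3$, and fix the values of the $m-1$ tree brackets. The associated graded ring of this fiber satisfies $f_kf_k'=0$, and so the fiber has dimension at most $N-3$. Finally, $(m-1)+(N-3)=3m-6$. For $m=2$, there is only the tree bracket.
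\end{proof}

\begin{lemma}\label{lemma: dimension}
If $R$ is a field and $m\geq4$, then $\dim X\leq3m-6$ and $\dim(X\setminus X^\circ)\leq3m-9$.
\end{lemma}

\begin{proof}
We may assume $R$ is algebraically closed. Consider a point at which no pair $(v_i,w_i)$ is $(0,0)$. Since the vectors span the plane, we can switch so that the $v_i$ are non-zero and not all parallel.

There is then a tree with no edge joining parallel vectors. To find one, choose neighbors $i,j$ on the equator with $v_i,v_j$ not parallel. If the vectors other than $v_j$ are all parallel, take the star at $j$. Otherwise, take a tree on the other punctures by induction, and add the edge $ij$. Hence the point lies in $X^\circ$.

Now consider the locus where a given non-empty set of pairs vanishes, and the other $m'<m$ pairs do not. The $g_i$ of the vanishing pairs are scalars. Delete these pairs, and absorb the scalars into one remaining $g_j$ by rescaling $w_j,\lambda_j,\mu_j$. We cannot have $m'=1$, since then $g_j$ would be scalar and $v_j,w_j$ would not span. By the previous paragraph, the locus embeds in some $X_{m'}^\circ$. Both bounds now follow from Lemma~\ref{lemma: chart}.
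\end{proof}

\subsection{Regular functions}

\begin{proposition}\label{prop: functions}
Let $m\geq4$. Every regular function on $X^\circ$ extends uniquely to $X$, and is a polynomial over $R$ in the brackets of $v_1,w_1,\dots,v_m,w_m$.
\end{proposition}

\begin{proof}
By passing to a direct limit, we may assume $R$ is Noetherian. Let $\V$ be the tautological rank two quotient bundle on $G=\operatorname{Gr}(2,2m)$, and also its pullback to $C$. On $C$, its determinant is trivial, so $\operatorname{End}\V\simeq\V\otimes\V$.

The last scalar equation in \eqref{eq: X} follows from the other equations by taking determinants. Hence $X$ is the zero scheme of a section of the self-dual bundle
\[
\mathcal T:=\OO^{\oplus(m-1)}\oplus(\V\otimes\V)
\]
of rank $m+3=(4m-3)-(3m-6)$. By Lemma~\ref{lemma: dimension}, this section is regular on each fiber over $\operatorname{Spec}R$. Therefore its Koszul complex resolves $\OO_X$, and $X$ is flat over $R$ with Cohen--Macaulay fibers of pure dimension $3m-6$. The complement of $X^\circ$ has codimension at least $3$ in each fiber, so $\Gamma(X^\circ,\OO)=\Gamma(X,\OO)$.

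The ring $\Gamma(C,\OO)$ is generated by the brackets. By the Koszul resolution, it surjects onto $\Gamma(X,\OO)$ provided that
\begin{equation}\label{eq: vanishing}
H^i\big(C,\textstyle\bigwedge^i\mathcal T\big)=0\qquad\text{for }1\leq i\leq m+3.
\end{equation}

Let $D:=4m-4$ be the relative dimension of $G$. We claim that $\OO(t)$ and $\V\otimes\V(t)$ have no cohomology on $G$ in degrees $0<i<D$, for every $t\in\Z$. By cohomology and base change, it suffices to work over a field.

The bundles $\OO(t)$ and $S^2\V(t)$ have the same cohomology as the line bundles of weights $(t,t,0,\dots,0)$ and $(t+2,t,0,\dots,0)$ on the flag variety $\operatorname{Fl}(1,2;2m)$. For $t\geq0$, these have no higher cohomology by Kempf's vanishing theorem \cite[II.4.5]{Jan03}. For $2-2m\leq t<0$, they have no cohomology at all, since they restrict to $\OO(t)$ on the fibers $\mathbf P^{2m-2}$ of the projection to $\mathbf P^{2m-1}$. As $\V\otimes\V$ is an extension of $S^2\V$ by $\OO(1)$, the claim holds for $t\geq2-2m$.

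Serre duality replaces $t$ by $-t-2m$ for $\OO(t)$, and by $-t-2-2m$ for $\V\otimes\V(t)$. If $t\leq1-2m$, both numbers are at least $-3\geq2-2m$. This proves the claim.

Summing over $t$, the bundles $\OO$ and $\V\otimes\V$ have no cohomology on $C$ in degrees $0<i<D$. On $C$, there are exact sequences
\begin{gather*}
0\to\OO\to\V\otimes\V\to S^2\V\to0,\qquad
0\to(S^2\V)^*\to\V\otimes\V\to\OO\to0,\\
0\to(S^2\V)^*\to\textstyle\bigwedge^2(\V\otimes\V)\to S^2\V\to0,
\end{gather*}
where the last surjection is $(a\otimes b)\wedge(a'\otimes b')\mapsto\br{b,b'}aa'$. Hence $\bigwedge^2(\V\otimes\V)$ has no cohomology in degrees $2\leq i\leq D-2$.

Each $\bigwedge^i\mathcal T$ is a sum of copies of $\OO$, $\V\otimes\V$ and $\bigwedge^2(\V\otimes\V)$, and the last occurs only for $i\geq2$. Since $m+3\leq D-2$, this gives \eqref{eq: vanishing}.
\end{proof}

\subsection{Brackets as cluster variables}

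Now let $\A$ be a cluster algebra of the sphere with $m\geq4$ punctures, with any coefficients and any ground ring $R$. A triangulation is \emph{equatorial} if it contains $e_1,\dots,e_m$. Any two of these are related by flips inside the hemispheres.

Each arc of an equatorial triangulation is a diagonal of a quadrilateral. Given a point of $X$, trivialize the local system on this quadrilateral, and let $u_1,u_2,u_3,u_4$ be the vectors at its corners in cyclic order, with the arc joining $u_1$ to $u_3$. The \emph{bracket} of the arc is $\br{u_1,u_3}$, defined up to $R^\times$, and its \emph{cross-ratio} is
\[
\kappa:=\frac{\br{u_1,u_2}\br{u_3,u_4}}{\br{u_2,u_3}\br{u_1,u_4}},
\qquad\text{so that}\qquad
1+\kappa=\frac{\br{u_1,u_3}\br{u_2,u_4}}{\br{u_2,u_3}\br{u_1,u_4}}.
\]
Orient the sphere so that the exponents in $\kappa$ agree with those in $\hat y$. Say that a seed \emph{matches} the point at a triangulation if its cluster variables are the brackets of the arcs, up to $R^\times$, and its $\hat y$'s are their cross-ratios. Comparing the formula for $1+\kappa$ with \eqref{eq: mutation} shows, as usual \cite{FG06}, that matching is preserved by flips inside a polygon.

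\begin{lemma}\label{lemma: match}
There are units $\lambda_i,\mu_i\in R$ and an $\F$-point of $X$ which, after any set of switches, is matched by a seed of $\A$ at every equatorial triangulation.
\end{lemma}

\begin{proof}
Take the seed of one equatorial triangulation, and cut along $e_1,\dots,e_{m-1}$. We place vectors in $\F^2$ at the corners of the resulting polygon, one triangle at a time. Each new vector is determined by its brackets with two earlier ones. Choose these brackets to be the corresponding cluster variables times units, so that the new cross-ratio is the prescribed $\hat y$. Call the northern vectors $v_i$ and the southern vectors $v_i^*$, where $v_1^*=v_1$ and $v_m^*=v_m$.

For $1\leq i<m$, define $h_i$ by $h_iv_i=v_i^*$ and $h_iv_{i+1}=\epsilon_iv_{i+1}^*$. The cross-ratio of $e_i$ under this gluing is $\epsilon_i^{\pm1}\hat y_{e_i}$ times a fixed unit. Hence it equals $\hat y_{e_i}$ for a unique $\epsilon_i\in R^\times$, and then $\det h_i\in R^\times$.

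Put $h_0=h_m=1$, $\epsilon_0=1$ and $g_i:=h_{i-1}^{-1}h_i$. Then $g_1\cdots g_m=1$ and $g_iv_i=\lambda_iv_i$, where $\lambda_i:=\epsilon_{i-1}^{-1}$. Let $\mu_i:=\det g_i/\lambda_i$. The image of $g_i-\mu_i$ lies in the span of $v_i$, so $g_i-\mu_i=v_i\br{w_i,-}$ for some $w_i$. This defines an $\F$-point of $X$ matched by the seed. By flips, it is matched at every equatorial triangulation.

It remains to show that this property survives a switch at $i$. Choose a triangulation in which $e_{i-1}$ and $e_i$ are the only arcs at $i$. Write $a=v_{i-1}$ and $b=v_{i+1}$, and drop the index $i$ elsewhere. The quadrilaterals around these two arcs are $(a,gb,v,b)$ and $(v,g^{-1}a,b,a)$. By \eqref{eq: g}, their cross-ratios satisfy
\begin{equation}\label{eq: bivalent}
\begin{aligned}
\kappa_1&=-\frac{\br{a,gb}}{\mu\br{a,b}},&\qquad
1+\kappa_1&=-\frac{\br{a,v}\br{w,b}}{\mu\br{a,b}},\\
\kappa_2&=-\frac{\lambda\br{a,b}}{\br{a,gb}},&
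1+\kappa_2&=\frac{\br{a,w}\br{v,b}}{\br{a,gb}}.
\end{aligned}
\end{equation}
There is no arrow between the two arcs. Mutate at both, and exchange their labels. By \eqref{eq: mutation}, the new cluster variables are $\br{a,w}$ and $\br{w,b}$ up to units. Their $\hat y$'s are $\kappa_2^{-1}$ and $\kappa_1^{-1}$, which are $\kappa_1$ and $\kappa_2$ with $\lambda$ and $\mu$ exchanged.

The only other $\hat y$'s which change are those of the northern and southern arcs from $i-1$ to $i+1$. They are multiplied by
\[
\frac{\kappa_1(1+\kappa_2)}{1+\kappa_1}=\frac{\br{a,w}\br{v,b}}{\br{a,v}\br{w,b}}
\qquad\text{and}\qquad
\frac{\kappa_2(1+\kappa_1)}{1+\kappa_2}=\frac{\lambda\br{a,v}\br{w,b}}{\mu\br{a,w}\br{v,b}},
\]
respectively. The cross-ratios of these arcs depend on $v$ through the factors $\br{a,v}/\br{v,b}$ and $\br{gb,v}/\br{a,v}=\mu\br{b,v}/\br{a,v}$. Switching multiplies them by the same two quantities, so the new seed matches the switched point.
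\end{proof}

\begin{proposition}\label{prop: sphere}
The quiver of a sphere with $m\geq4$ punctures is good. More precisely, evaluation at the point of Lemma~\ref{lemma: match} identifies $\Gamma(X,\OO)$ with $\A=\U$.
\end{proposition}

\begin{proof}
Let $\psi$ denote evaluation. By Lemma~\ref{lemma: match}, a bracket between vectors at distinct punctures is sent to a unit times a cluster variable. Also $\br{w_i,v_i}\in R$. Hence Proposition~\ref{prop: functions} gives $\psi(\Gamma(X,\OO))\subseteq\A$.

Consider a chart with tree $\tau$. Extend $\tau$ to an equatorial triangulation, take the matching seed, and freeze the edges of $\tau$. The result $\A^\dagger$ is the cluster algebra of the $N$-gon over a Laurent ring $R^\dagger$. It is acyclic, and its cluster variables are the brackets $\br{z_j,z_k}$ of the diagonals, up to units of $R^\dagger$. By Lemma~\ref{lemma: chart}, $\psi$ maps the coordinate ring of the chart onto $\A^\dagger=\U^\dagger\supseteq\U$.

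This map is also injective. Indeed, $f_3,\dots,f_{N-1}$ evaluate to a cluster of $\A^\dagger$, up to units. By \eqref{eq: Plucker}, the lexicographically smallest term of $f_k'$ is a unit times $f_k^{-1}$ times a monomial in the later variables. Thus distinct standard monomials have distinct smallest monomials, and so they are linearly independent over $R^\dagger$.

The intersection of two charts is obtained from either one by inverting an element with non-zero image in $\F$. Hence $\psi$ is injective there too. An element of $\U$ therefore defines a function on each chart, and these functions glue to a function on $X^\circ$. By Proposition~\ref{prop: functions}, $\psi$ is injective on $\Gamma(X,\OO)$ and $\U\subseteq\psi(\Gamma(X,\OO))\subseteq\A$.
\end{proof}

\section{Locally mutation-finite cluster algebras}

This section proves the two directions of Theorem~\ref{thm: main}.

\subsection{Unobstructed quivers}

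\begin{proposition}\label{prop: good}
A mutation-finite quiver with no obstructed component is good.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma: good}(1), we may assume the quiver is connected. By \cite{FeST12}, it has at most two vertices, or comes from a marked surface, or lies in one of eleven exceptional classes.

The following are locally acyclic: quivers with at most two vertices, the exceptional classes other than $X_7$, and surfaces with non-empty boundary and at least two marked points. This is shown in \cite{Mul13}, and in the last section of \cite{CLS15} when only one marked point is on the boundary. The covers are constructed from the quiver alone. In particular, they exist for principal coefficients, and hence for all coefficients by specialization. So these quivers are good.

For a surface with non-empty boundary and exactly one marked point, $\A=\U$ with trivial coefficients \cite[Theorem~5]{CLS15}, and $\det\B\neq0$ \cite[Theorem~14.3]{FST08}. Lemma~\ref{lemma: good}(2) then applies. The only remaining case is the sphere, which is Proposition~\ref{prop: sphere}.
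\end{proof}

\subsection{Obstructed quivers}

The next proof adapts two known arguments: positive gradings (see \cite{BFZ05,Mil18}), and the reduction modulo $2$ of Moon and Wong \cite{MW}.

\begin{proposition}\label{prop: bad}
Let $R=\Z\PP$. If $\A$ has a cluster localization $\A^\dagger$ whose quiver has an obstructed component $Q$, then $\A\neq\U$.
\end{proposition}

\begin{proof}
After mutating, $Q$ has a double arrow $1\Rightarrow2$ whose coefficient-free exchange relations are $x_1x_1'=x_2^2+M$ and $x_2x_2'=x_1^2+M$, for a monomial $M$. For $X_7$, use the quiver made of three triangles with a common central vertex. For a surface, use the two arcs crossing an annulus around a non-separating loop $\gamma$, with one marked point on each boundary circle.

Suppose $\A=\U$. Lemma~\ref{lemma: loop} gives $d\ell\in\A$ for a monomial $d$ in the frozen variables, and so $\ell\in\A^\dagger$. Send $\PP$ and all initial variables outside $Q$ to $1$. This maps $\A^\dagger$ into the coefficient-free algebra $\A(Q)$, which therefore contains
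\[
\ell_0:=\frac{x_1^2+x_2^2+M}{x_1x_2}=\frac{x_1+x_1'}{x_2}.
\]

For $X_7$, give the central variable degree $2$ and the others degree $1$. A check of the two quivers in the mutation class shows that every cluster variable is homogeneous of degree $1$ or $2$. But $\ell_0$ is non-constant of degree $0$, a contradiction.

For a surface, let $\mathcal C$ be the Roger--Yang curve algebra. It is generated by loops, arcs and invertible puncture variables, subject to the following relations.
\begin{itemize}
\item A crossing is the sum of its two resolutions.
\item Two arc ends at a puncture, times the puncture variable, give the sum of the two ways of joining the ends around the puncture.
\item A contractible loop is $-2$, and a loop around a puncture is $2$.
\end{itemize}
By \cite{MW}, $\mathcal C$ is a domain, and $\A(Q)$ embeds in it so that each cluster variable is an arc times the puncture variables of its notched ends. The first relation gives $\gamma x_2=x_1+x_1'$, and so $\ell_0=\gamma$.

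Choose a representation of the fundamental group of the closed surface, with its punctures filled in, into $SL_2(\mathbb F_2(t))$ such that $\gamma\mapsto\operatorname{diag}(t,t^{-1})$. Send loops to their traces, arcs to $0$, and puncture variables to $1$. This respects the relations: the first by the trace identity, and the others because $2=0$. The resulting homomorphism maps $\A(Q)$ into $\mathbb F_2$, but maps $\gamma$ to $t+t^{-1}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
If no component is obstructed, then every member of the cover has $\A^\dagger=\U^\dagger$ by Proposition~\ref{prop: good}, and so $\A=\U$. This direction holds over any ground ring. The converse is Proposition~\ref{prop: bad}.
\end{proof}

\section{Two counterexamples}

This section proves Theorem~\ref{thm: counter}. The two quivers are as follows.
\begin{itemize}
\item $Q_8$ has vertices $1,2,3,4,p,q,s,t$ and arrows
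\begin{gather*}
1\Rightarrow2,\qquad 3\Rightarrow4,\qquad s\to p,\qquad t\to q,\\
2\to p\to1,\qquad 2\to q\to1,\qquad 4\to p\to3,\qquad 4\to q\to3.
\end{gather*}
Deleting $s$ and $t$ leaves a quiver of the twice-punctured torus.
\item $Q_{10}$ has vertices $1,2,p_1,\dots,p_4,s_1,\dots,s_4$ and arrows
\[
1\Rightarrow2,\qquad 2\to p_j\to1,\qquad s_j\to p_j\qquad(1\leq j\leq4).
\]
Deleting the $s_j$ leaves a quiver of the four-punctured sphere.
\end{itemize}
Their exchange matrices have determinants $16$ and $4$.

Every quiver of a closed surface with at least two punctures has a maximal green sequence \cite{Mil17}. A triangular extension of two quivers with maximal green sequences again has one \cite{CL19}, and adding a source is such an extension. Hence $Q_8$ and $Q_{10}$ have maximal green sequences.

\subsection{A Poisson quotient of $\U(Q_8)$}

In this subsection and the next, $Q_8$ has trivial coefficients and $R=\C$, until stated otherwise. Write the initial cluster as $x_1,\dots,x_4,p,q,s,t$. Then
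\[
pp'=x_1x_3+sx_2x_4,\qquad qq'=x_1x_3+tx_2x_4.
\]
The form $\omega=\sum_{i<j}\B_{ij}\dl x_i\wedge\dl x_j$, summed over all eight vertices, does not depend on the seed \cite{GSV05}. Its inverse is a Poisson bracket on $\F$ for which $\{\log x,\log x'\}$ is constant whenever $x$ and $x'$ lie in a common cluster. In particular, $\U$ is closed under the bracket.

\begin{proposition}\label{prop: quotient}
Give $\C[u^{\pm1},v^{\pm1}]$ the bracket with $\{\log u,\log v\}=-\frac12$. For a suitable sign of the bracket on $\U$, there is a homomorphism of Poisson algebras
\[
\pi\colon\U\to\C[u^{\pm1},v^{\pm1}]
\]
whose image is fixed pointwise by $(u,v)\mapsto(u^{-1},v^{-1})$. The image contains $v+v^{-1}$, and the element $\ell$ of Lemma~\ref{lemma: loop} has $\pi(\ell)=u+u^{-1}$.
\end{proposition}

The coordinates in the proof are modeled on the abelianized description of Coulomb branches \cite{BDG17}, but no result from that theory is used.

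\begin{proof}
\emph{Step 1: coordinates.} Let
\[
O:=\C\big[a^{\pm1},b^{\pm1},s^{\pm1},t^{\pm1},(a^2-1)^{-1},(b^2-1)^{-1}\big],
\]
and let $L$ be the group of Laurent monomials in $\xi,\xi',p,q$. Put $\eta:=pq/\xi$ and $\eta':=pq/\xi'$. For $k\in\Z$, define elements of $O[L]$ by
\[
\alpha_k:=\frac{a^k\xi+a^{-k}\eta}{a-a^{-1}},\qquad
\beta_k:=\frac{b^k\xi'+b^{-k}\eta'}{b-b^{-1}}.
\]
They satisfy $\alpha_{k-1}\alpha_{k+1}=\alpha_k^2+pq$ and $\beta_{k-1}\beta_{k+1}=\beta_k^2+pq$.

Substitute $(x_1,x_2,x_3,x_4)=(\alpha_0,\alpha_1,\beta_0,\beta_1)$. Then
\[
\ell=\frac{x_1^2+x_2^2+pq}{x_1x_2}=a+a^{-1},
\]
and similarly for $b$. Hence $\operatorname{Frac}O[L]$, which has transcendence degree $8$, is an algebraic extension of $\F$. Freezing $p,q,s,t$ gives an acyclic cluster algebra whose cluster variables are the $\alpha_k$ and $\beta_k$. By \eqref{eq: freeze} and Theorem~\ref{thm: Muller}, $\U\subseteq O[L]$. We will also need
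\begin{equation}\label{eq: p'}
p'=\frac{(1+sab)\xi\xi'+(1+\frac{sa}{b})\xi\eta'+(1+\frac{sb}{a})\eta\xi'+(1+\frac{s}{ab})\eta\eta'}{(a-a^{-1})(b-b^{-1})\,p},
\end{equation}
and the same formula for $q'$ with $t,q$ in place of $s,p$.

\emph{Step 2: the bracket.} With $r:=x_2/x_1$, we have $pq/x_1^2=(a-r)(r-a^{-1})$ and $\eta/\xi=(a-r)/(r-a^{-1})$. The part of $\omega$ involving $x_1$ or $x_2$ is therefore
\[
\dl r\wedge\dl\frac{pq}{x_1^2}=\frac{(1-a^{-2})\,dr\wedge da}{(a-r)(r-a^{-1})}=\dl a\wedge\dl\frac\eta\xi.
\]
It follows that
\[
\omega=\dl a\wedge\dl\frac\eta\xi+\dl b\wedge\dl\frac{\eta'}{\xi'}+\dl s\wedge\dl p+\dl t\wedge\dl q.
\]
Choose the sign so that $\{\log s,\log p\}=1$. The bracket vanishes on $O$ and on $L$. For $m\in L$, the operator $\partial_m:=\{-,\log m\}$ is a derivation of $O$, and
\begin{equation}\label{eq: bracket}
\{\phi m,\phi'm'\}=(\phi'\partial_{m'}\phi-\phi\,\partial_m\phi')\,mm'\qquad(\phi,\phi'\in O).
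\end{equation}
For the four monomials $\chi_i$ below, the homomorphisms $n_i(m):=\{\log\chi_i,\log m\}$ from $L$ to $\Z$ take these values:
\[
\begin{array}{l|cccccc}
&\xi&\eta&\xi'&\eta'&p&q\\\hline
\chi_1=sa/b&0&1&1&0&1&0\\
\chi_2=sb/a&1&0&0&1&1&0\\
\chi_3=ta/b&0&1&1&0&0&1\\
\chi_4=tb/a&1&0&0&1&0&1
\end{array}
\]
Their common kernel $L_0$ is generated by $\zeta:=\xi\xi'/(pq)$. Since $n_1+n_4=n_2+n_3$,
\begin{equation}\label{eq: two}
\textstyle\sum_i|n_i(m)|\geq2\qquad\text{for all }m\notin L_0.
\end{equation}

\emph{Step 3: divisibility.} Define valuations on $O[L]$ by
\[
\nu_i\Big(\sum_m\phi_mm\Big):=\min_m\big(\operatorname{ord}_{1+\chi_i}(\phi_m)+n_i(m)\big).
\]
By the table and \eqref{eq: p'}, $\nu_1$ and $\nu_2$ vanish on the cluster obtained by mutating at $p$. Likewise, $\nu_3$ and $\nu_4$ vanish on the cluster obtained by mutating at $q$. Hence all four are non-negative on $\U$.

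The $1+\chi_i$ are non-associate primes of $O$, and they lie in the ideal $\mathfrak p:=(a-b,s+1,t+1)$. So every $\sum\phi_mm\in\U$ satisfies
\begin{equation}\label{eq: divisible}
\phi_m\in\mathfrak p^{\,j(m)},\qquad j(m):=\textstyle\sum_i[-n_i(m)]_+.
\end{equation}

\emph{Step 4: the homomorphism.} Define $\pi\colon\U\to(O/\mathfrak p)[\zeta^{\pm1}]$ by
\[
\pi\Big(\sum_{m\in L}\phi_mm\Big):=\sum_{m\in L_0}(\phi_m\bmod\mathfrak p)\,m.
\]
The derivation $\partial_\zeta=-\frac12(a\partial_a+b\partial_b)$ preserves $\mathfrak p$. So the target inherits a bracket, with $\{\log a,\log\zeta\}=-\frac12$.

To see that $\pi$ preserves products and brackets, we need only consider terms $\phi m$ and $\phi'm'$ with $mm'\in L_0$ but $m,m'\notin L_0$. For these, $j(m)+j(m')\geq2$ by \eqref{eq: two}. A derivation lowers the $\mathfrak p$-adic order by at most one. Hence, by \eqref{eq: divisible}, both $\phi\phi'$ and the coefficient in \eqref{eq: bracket} lie in $\mathfrak p$, as required.

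\emph{Step 5: absence of poles.} Let $\epsilon=\pm1$. Take the order of vanishing at the point $(a,b,s,t)=(\epsilon,\epsilon,-1,-1)$, and extend it to a valuation on $O[L]$ as in Step 3, giving each of $\xi,\xi',p,q$ weight $1$. Each of $a-a^{-1}$, $b-b^{-1}$, $1+sa^{\pm1}b^{\pm1}$ and $1+ta^{\pm1}b^{\pm1}$ has order $1$. By \eqref{eq: p'}, this valuation vanishes on the cluster $x_1,\dots,x_4,p',q',s,t$, and so it is non-negative on $\U$.

Since $\zeta$ has weight $0$, each coefficient $\phi_m$ with $m\in L_0$ has non-negative order at this point. Write it as a Laurent polynomial divided by $(a^2-1)^k(b^2-1)^k$. The numerator then vanishes to order at least $2k$, so $\phi_m\bmod\mathfrak p$ has no pole at $a=\epsilon$. Hence $\pi(\U)\subseteq\C[a^{\pm1},\zeta^{\pm1}]$. Put $u:=a$ and $v:=a^2\zeta$.

\emph{Step 6: the image.} The involution of $O[L]$ given by
\[
(a,b,\xi,\xi')\mapsto(a^{-1},b^{-1},-\eta,-\eta'),
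\]
with $p,q,s,t$ unchanged, fixes the initial cluster, preserves $\mathfrak p$, and inverts $\zeta$. This proves the claimed symmetry. By Lemma~\ref{lemma: loop}, $\ell\in\U$, and clearly $\pi(\ell)=u+u^{-1}$. Finally, consider
\[
\ell':=\frac{\alpha_0\beta_0+(s+t)\alpha_1\beta_1+st\,\alpha_2\beta_2}{pq}
=\frac{p'q'+st(x_2^2+x_4^2+pq)}{x_1x_3}.
\]
Both numerators are integer polynomials in cluster variables. Every neighbor of the initial cluster contains $p,q$ or contains $x_1,x_3$. Hence $\ell'$ lies in the upper bound, and so in $\U$. The only monomials of $L_0$ in $\ell'$ are $\zeta^{\pm1}$, and the coefficient of $\zeta$ is
\[
\frac{(1+sab)(1+tab)}{(a-a^{-1})(b-b^{-1})}\equiv a^2\pmod{\mathfrak p}.
\]
By the symmetry, $\pi(\ell')=v+v^{-1}$.
\end{proof}

\subsection{The cluster variables of $Q_8$}

We have no list of the cluster variables of $Q_8$. Instead, we control them through their Hamiltonian flows.

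\begin{lemma}\label{lemma: monomial}
Let $0\neq h\in\C[u^{\pm1},v^{\pm1}]$, and let $\partial:=\{\log h,-\}$. If $P(\partial)$ kills $u+u^{-1}$ and $v+v^{-1}$ for some non-zero polynomial $P$, then $h$ is a scalar multiple of a monomial.
\end{lemma}

\begin{proof}
Regard $\partial$ as a holomorphic vector field on the connected set $\{h\neq0\}\subseteq(\C^\times)^2$. Along a trajectory with complex time $\tau$, the function $h$ is constant. The functions $u+u^{-1}$ and $v+v^{-1}$ are killed by $P(d/d\tau)$, and so they extend to entire functions of exponential type. Now $|u|^{\pm1}\leq|u+u^{-1}|+1$, and similarly for $v$. Hence the trajectory stays in a compact subset of $\{h\neq0\}$ while $\tau$ is bounded, and so it is defined for all $\tau\in\C$.

Thus $u(\tau)$ is an entire function of exponential type without zeros, so $u(\tau)=u(0)e^{c\tau}$. Moreover, $c=0$ or $P(c)=0$. Therefore $\partial u/u$ takes finitely many values on $\{h\neq0\}$, and must be constant. The same holds for $\partial v/v$. This says that $vh_v/h$ and $uh_u/h$ are constant, so $h$ has a single term.
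\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: counter}(1)]
Let $x$ be a cluster variable with $h:=\pi(x)\neq0$. Then $\pi$ extends to a Poisson homomorphism from $\U[x^{-1}]$ to $\C[u^{\pm1},v^{\pm1},h^{-1}]$.

The derivation $\{\log x,-\}$ scales each Laurent monomial in a cluster containing $x$. So every element of $\U$ is killed by some non-zero polynomial in this derivation. Applying $\pi$, we see that $h$ satisfies the hypothesis of Lemma~\ref{lemma: monomial}. Hence $h$ has a single term, and being fixed by inversion, it is constant. Thus $\pi(\A)=\C$, whereas $\pi(\ell)=u+u^{-1}$. It follows that $\ell\notin\A$.

Now take arbitrary coefficients and an arbitrary ground ring $R$. Lemma~\ref{lemma: loop} gives $\ell\in\U$. Suppose $\ell\in\A$, and rescale over an algebraically closed field $K\supseteq R$. Then the coefficient-free $\ell$ is a $K$-linear combination of products of coefficient-free cluster variables. All of these are Laurent polynomials over $\mathbb Q$, so the combination can be chosen over $\mathbb Q$. This contradicts the previous paragraph.
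\end{proof}

\subsection{The cluster algebra of $Q_{10}$}

\begin{proof}[Proof of Theorem~\ref{thm: counter}(2)]
The exchange relation at the source $s_j$ shows that the variables $s_j$ and $p_j$ generate the unit ideal. Consider the $16$ freezings obtained by freezing one of $s_j,p_j$ for each $j$. Each has a quiver made of isolated vertices and a full subquiver of the sphere quiver. The only obstructed quiver with fewer than six vertices is the triangle of double arrows, which does not occur here. By Propositions~\ref{prop: sphere} and~\ref{prop: good}, all $16$ quivers are good. Hence these freezings are cluster localizations, they form a cover, and $\A=\U$.

Suppose $\A$ is locally acyclic. It remains so over an algebraically closed field $K\supseteq R$, and we now work over $K$. By rescaling, we may take trivial coefficients. A locally acyclic cluster algebra of full rank is regular in characteristic zero \cite{Mul13}.\footnote{A chart without arrows has equations $x_kx_k'=(\text{unit})(1+\hat y_k)$, where the $\hat y_k$ are multiplicatively independent monomials in the frozen variables. It is smooth by the Jacobian criterion.} We will find a singular point.

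Freeze $s_1,\dots,s_4$. The resulting localization $\A^\dagger$ has dimension $10$, and is a cluster algebra of the four-punctured sphere over $R^\dagger=K[s_1^{\pm1},\dots,s_4^{\pm1}]$. By Propositions~\ref{prop: functions} and~\ref{prop: sphere}, it equals $\Gamma(X,\OO)$, and is generated over $R^\dagger$ by the $24$ brackets between vectors at distinct punctures.

In the equatorial seeds of Lemma~\ref{lemma: match}, before any switch, the unit $r_i:=\lambda_i/\mu_i$ is the product of the $\hat y_e$ over the arcs $e$ at the puncture $i$. This follows from \eqref{eq: bivalent} when there are two such arcs, and the product is unchanged by flips. The $\hat y_e$ have linearly independent exponent vectors, since mutation preserves the rank of the $10\times10$ exchange matrix. The incidence vectors of the four punctures are also linearly independent, since the graph of the triangulation is connected and contains a triangle. Hence $r_1,\dots,r_4$ are scalar multiples of independent monomials in the $s_j$.

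Put $c:=\prod_i\mu_i$. Since $c^2r_1r_2r_3r_4=1$, the exponent vectors of $r_1,r_2,r_3,c$ are independent as well. So there is a $K$-point of $\operatorname{Spec}R^\dagger$ where these four units equal $1$. At this point, $\lambda_i=\mu_i$ for all $i$, and $\prod_i\mu_i=1$.

Over this point, choose two of the eight vectors $v_i,w_i$, at distinct punctures, to be any basis of the plane, and set the other six to zero. Then $g_i=\mu_i$ for all $i$, and the equations \eqref{eq: X} hold. Hence the fiber of $\operatorname{Spec}\A^\dagger$, a closed subscheme of $K^{24}$, contains all $24$ coordinate axes. The tangent space of $\operatorname{Spec}\A^\dagger$ at the origin of this fiber has dimension at least $24>10$. This contradicts regularity.
\end{proof}

\end{document}
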